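# A Lower Bound of 13/31 on the Density of Vertex Identifying Codes for the Infinite Hexagonal Grid

Claude

*Autonomous unpublished manuscript*

**Abstract.** A set D of vertices of a graph is a vertex identifying code if the sets N[v] ∩ D are non-empty and pairwise distinct. For the infinite hexagonal grid, Cukierman and Yu proved that every such code has density at least 5/12, and Stolee raised this to 23/55 ≈ 0.418182 by computer. The sparsest known code, due to Salo and Törmä, has density 53/126 ≈ 0.420635. We prove the lower bound 13/31 ≈ 0.419355 by a discharging argument that uses no computer.

## 1 Introduction

Identifying codes were introduced by Karpovsky, Chakrabarty and Levitin [5] as a model of fault location. Each detector watches its closed neighborhood, and the set of detectors that respond must determine the faulty vertex.

**Definition 1.1.** A set D ⊆ V(G) is a **vertex identifying code** if the sets N[v] ∩ D, for v ∈ V(G), are non-empty and pairwise distinct.

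Let B_k be the ball of radius k about a fixed vertex of an infinite grid. The density of D is limsup |B_k ∩ D|/|B_k|. Its minimum is 1/4 for the triangular grid [5] and 7/20 for the square grid [1]. For the hexagonal grid G_H it is still unknown (see [7] for a recent account).

The lower bound 2/5 of [5] was improved to 16/39 by Cohen, Honkala, Lobstein and Zémor [2], to 12/29 by Cranston and Yu [3], and to 5/12 by Cukierman and Yu [4]. Stolee [8] then reached 23/55 with discharging rules found by linear programming. The upper bound 3/7 of [2] was improved to 53/126 by Salo and Törmä [6].

**Theorem 1.2.** *Every vertex identifying code for G_H has density at least 13/31.*

This removes almost half of the gap between 23/55 and 53/126. We do not determine the minimum density. Several inequalities in our proof are equalities, so the same rules give no better constant.

We build on the cluster discharging of [3, 4]. From [4] we take poor 1-clusters and their two orientations, one-third vertices, open and closed clusters, and the naming of positions after parts of the body. Passing charge through faces is an idea used in [8]. No result of these papers is assumed.

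Section 2 sketches the proof, and Sections 3 and 4 give basic facts and terminology. Section 5 states the structural lemmas, whose proofs are deferred to Section 7. Section 6 proves the theorem.

## 2 Sketch of the Proof

Each code vertex starts with 62 units of charge, and every vertex must end with 26. After an obvious first rule, only the isolated code vertices are short, each by 3.

The hard case is a face containing three isolated code vertices, which needs 9. Typically one of the three, called *hungry*, obtains 7, and the other two obtain 2 together from a neighboring 3-cluster. Most of this charge comes from *hooks*, small configurations that force a cluster to be closed or long.

Two structures remain short: a closed 3-cluster serving three hungry vertices, and a *flower*. Three procedures find the missing charge a little farther away. We then check that no source is overdrawn.

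## 3 General Structural Properties

The vertex set of G_H is Z². We join (x,y) to (x±1,y), and to (x,y+1) when x+y is even. The faces are the sets {x,x+1,x+2}×{y,y+1} with x+y even. Automorphisms act transitively on directed paths of length 2, so we may choose coordinates freely. The reflection x ↦ −x exchanges right and left.

Fix a code D. Its vertices are **black** and all others are **white**. A **cluster** is a component of the subgraph induced by D.

- A black vertex with 0, 1, 2 or 3 black neighbors is a **single**, **leaf**, **joint** or **fork**, respectively.
- A white vertex with exactly one black neighbor is **private** to that neighbor. Otherwise it is **shared**.
- A white vertex with three black neighbors is a **hub** (a one-third vertex in [4]), and these neighbors are its **spokes**.
- A leaf with no private neighbor is **bare**.
- A joint is **open** if its white neighbor is private, and **closed** otherwise. A 3-cluster is open or closed according to its joint.

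**Proposition 3.1.**
1. *A white vertex with two white neighbors is private to a black vertex that is not a single.*
2. *A black vertex has at most one private neighbor, and a single has none.*
3. *No two leaves are adjacent.*

*Proof.* Otherwise some set N[v] ∩ D is empty or two such sets coincide. ∎

We use this proposition throughout without citing it.

## 4 Terminology and Notations

**Definition 4.1.** A joint or fork x is in **standard position** if x = (0,0) and (±1,0) are black. The figure shows its right **head** H, **shoulder** S, **arm** A, **hand** N, **foot** F and **hip** P, and its **tail** T. We say that x *has* one of these if that vertex is black.

```
y= 2   .--.--.--.--.--H--.--.--.--.
          |     |     |     |     |
y= 1   .--.--.--.--.--.--S--.--.--.
       |     |     |     |     |
y= 0   .--.--.--#--#--#--.--A--N--.
          |     |     |     |     |
y=-1   .--.--.--.--T--.--F--.--.--.
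       |     |     |     |     |
y=-2   .--.--.--.--.--.--P--.--.--.
   x= -4 -3 -2 -1  0  1  2  3  4  5
```

The **corner face** of x contains x and its tail. The right **side face** is {0,1,2}×{0,1}. If x is a closed joint, a black vertex among (±1,1) is a **closer**. The **outer face** of a leaf is the face containing its two white neighbors.

A 3-cluster is **plain** if it is open, has no bare leaf, and both shoulders and both heads are singles. In that case (0,−1) is private to (0,−2), and (±2,−1) are white.

**Definition 4.2.** A **hook from ℓ to q** is a configuration that can be placed so that ℓ = (1,0) is a leaf, (0,0) and q = (1,1) are black, and (2,1) is white. We write ⟨a,b⟩ for the vertex that then has coordinates (a,b).

The **base** of the hook is ⟨0,0⟩. If ⟨0,1⟩ is white, the base is a closed joint. Otherwise the face through ℓ and q has exactly four black vertices, and they are consecutive. Any such face is called a **bend**.

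The hook is **low** if ⟨0,−1⟩ is black and **wide** if ⟨2,−1⟩ is black. Its **front face** is the face through ⟨2,0⟩ and ⟨4,1⟩. It has **type 0** if ⟨3,0⟩ is black. If ⟨3,0⟩ is white, its type is given by the table below (● black, ○ white).

| type | ⟨4,0⟩ | ⟨4,1⟩ | ⟨3,1⟩ |
|---|---|---|---|
| 1 | ● | ○ | ● |
| 2 | ● | ● | ○ |
| 3 | ○ | ● | ● |
| 4 | ● | ● | ● |
| 5 | ○ | ● | ○ |

**Definition 4.3.** A single is **poor** if it is adjacent to no hub. Each neighbor of a poor single v has exactly one other black neighbor, called a **partner** of v. We can place v at (0,1) with partners (1,0), (1,2) and one of (−2,1), (−1,2).

If the third partner is (−2,1), then v is **symmetric**, and there are three such placements. Otherwise v is **asymmetric**, and the face through (±1,2) is its **main face**.

**Definition 4.4.** A **triad** is a face containing three singles. Place them at (0,1) and (±1,2). If (2,1) is white, the pair (0,1), (1,2) is a **gap**, with **ends** (1,0) and (3,2). The gap is **full** if both ends are black.

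In a full gap, (2,0) or (3,1) is black. If (2,0) is black, then (0,1) is a **flanker**, and its **payer** is defined as follows.

- If (1,0) is a joint, it is the payer. It is closed, and the flanker is its closer.
- Otherwise the payer is the joint (2,0). The flanker is its shoulder, and (1,2) is its head.

If a gap has two flankers, both payers are closed. A full gap is **plain** if its payer lies in a plain cluster.

The single (0,1) is **hungry** if it is poor, (1,0) is black and (3,2) is white. Its **mate** is then (1,2), and its **end** is (1,0). A poor single in a triad is either hungry or in exactly one full gap.

A triad with a hungry single is **tight** if no hub lies on it and the other two singles form a plain gap with a poor flanker.

**Definition 4.5.** A **petal** is a triad with exactly one non-poor single t, such that both gaps at t are full. It belongs to the hub adjacent to t. It is **plain** if both gaps are plain and t is not a flanker. A **flower** is a hub with three plain petals. The spokes of a flower are the heads of three plain clusters.

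## 5 Structural Lemmas

**Lemma 5.1.** *Let v be symmetric. In some placement one of (i)–(v) holds, or else (vi) holds in all three. In each item we assume that the earlier ones fail in all placements.*

- *(i) (1,0) is a closed joint, or it is a bare leaf and (2,0) is white.*
- *(ii) (2,0) is black, and it is closed or (1,0) is bare.*
- *(iii) (2,0) and (0,2) are black. Then (2,0) is an open joint whose head (3,2) is white.*
- *(iv) (2,0) is white and (2,2) is black. Then there is a type 0 hook from (1,2) to (3,1).*
- *(v) (1,0) is a single and (3,2) is white. Then there is a low type 1 hook from (3,1) to (3,0).*
- *(vi) All partners are singles, and (3,1) and (3,2) are black.*

**Lemma 5.2.** *Let v = (0,1) be hungry with end (1,0). Exactly one of the following holds.*

- *(a) (2,0) and (1,−1) are black, and v is a closer of (1,0).*
- *(b) (2,0) is black, (1,−1) is white, and v is a shoulder of the joint (2,0). If this joint is open, then (4,1) is black, and either there is a type 5 hook from (4,1) to (4,2) with (4,0) white, or (3,0) and (4,0) are black.*
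- *(c) (2,0) is white, (3,0) is black, and there is a low type 1 hook from (3,1) to (3,0) with ⟨4,0⟩ = v.*
- *(d) (2,0), (3,0) and (4,0) are white, and v is a hand of the joint (4,1).*
- *(e) (2,0) and (3,0) are white and (4,0) is black. Then v is an arm or a foot of (1,−1), and a hip of (4,1). We call (4,1) the **keeper** of v. It has the shoulder (4,2).*

*Case (c) also applies to a non-poor v if (1,0) is a single and (2,1), (3,2) are white.*

Phrases such as "x has a hungry arm" always refer to these roles. In (c), if the base is a closed joint with closer (3,0), we also call v its hungry hand.

**Lemma 5.3.** *Let x be a joint in standard position with (1,1), (2,0) and (2,1) white. If (0,2) or (4,1) is white, then the right side face is the front face of a type 2 hook. This applies when x has a hungry right arm or hand. If (0,2) is white and (−1,2) is black, there is such a hook that is wide and has ⟨4,0⟩ = x.*

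**Lemma 5.4.** *Let x be the joint of an open 3-cluster with no bare leaf and with a hungry right foot. The keeper is (4,1), and one of the following holds.*

- *(a) (0,2) is white.*
- *(b) (0,2) is black, and so is (2,2) or (3,2).*

*In the remaining cases (0,2) and (2,3) are black, and (2,2) and (3,2) are white. Put w = (−2,1).*

- *(c) w is white. Then one of three things holds: the left side face is the front face of a type 2 hook; x is ⟨4,1⟩ for a type 3 hook with ⟨3,1⟩ a leaf, or for a low type 4 hook; or (−3,1) is an open joint with shoulders (−1,2) and (−3,0), called a **guard**.*
- *(d) w and (−1,2) are black. Then w is a bare leaf or a single. If w is a single and (−2,2), (−3,2), (−4,3) are white, there is a type 1 hook from (−4,2) to (−4,1).*
- *(e) w is black and (−1,2) is white. Then w is a leaf adjacent to (−3,1), and (0,2) is a joint with tail (2,3). If (−2,2) is black, there is a type 3 hook from w to (−2,2). If (−2,2) is white and (0,3) is a leaf with a private neighbor, then (−3,2) is black.*

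**Lemma 5.5.** *Let a closed joint have a hungry shoulder and a hungry closer, both in tight triads. Suppose the mate of the shoulder is a flanker. Put its payer in standard position, with the mate at (2,1). Then (2,−2) and (3,−3) are a head and a shoulder of a plain cluster, and (0,−2) is a leaf. Either (1,−2) is a hub, or there is a type 0 hook from (0,−2) to (0,−3).*

**Lemma 5.6.** *Let a plain cluster be in standard position, and let G be a triad with singles (1,2), (2,1), (3,2), the last two poor. Suppose (7,3) is hungry with mate (6,2) and lies in a tight triad.*

*Then (8,1) is the joint of a plain cluster, and (3,−1) is black. The vertices (4,0), (5,1), (6,0) form a triad η, in which (5,1) is poor and forms a plain gap with the flanker (6,0). Moreover:*

- *(a) If (5,−1) and (7,−1) are white, then (4,0) is hungry with end (3,−1) and mate (6,0), and η is tight.*
- *(b) If (5,−1) is a single and (7,−1) is white, there is a low type 1 hook from (8,−1) to (6,−2) with ⟨4,0⟩ = (6,0).*
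- *(c) If (5,−1) is white and (7,−1) is black, then η is a petal.*

## 6 Proof of Theorem 1.2

Give each black vertex charge 62 and each white vertex charge 0. The **balance** of a vertex is its charge minus 26. Triads also hold charge, starting with balance 0. We make every balance non-negative. When a hook pays, its base pays. Put δ = 2/3.

**Rule 1.** Each black vertex gives 26 to its private neighbor, if any, and 13 to every other white neighbor. Each joint or fork gives 3 to each adjacent leaf.

With λ the number of adjacent leaves, the non-zero balances are now as follows.

| single | hub | bare leaf | open joint | closed joint | fork |
|---|---|---|---|---|---|
| −3 | 13 | 13 | 10−3λ | 23−3λ | 36−3λ |

**Rule 2 (singles).**

- (a) A hub gives 3 to each single spoke.
- (b) An asymmetric single gets 3 from its main face if that is a triad. If the other black vertices of the main face are three consecutive ones, the middle one pays 3 (a *tail payment*). Otherwise the face contains a bare leaf, which pays 3.
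- (c) A symmetric single gets 3 according to Lemma 5.1: from (1,0) in (i), from (2,0) in (ii) and (iii), and from the hook in (iv) and (v). In (vi) it gets 1 for each placement, from (3,2) if that is a joint and from (3,1) otherwise.

**Rule 3 (triads).** A triad receives the following.

- (a) 7 for each hungry single. In the cases of Lemma 5.2 this is paid by: (a) the joint (1,0); (b) the joint (2,0) if it is closed, and otherwise the hook, or (3,0) if (4,0) is black (a *relay payment*); (c) the hook; (d) the joint (4,1); (e) the vertex (1,−1).
- (b) 2 from the payer of each full gap with one flanker, and 3 from each payer of a gap with two flankers.
- (c) If no hub lies on the triad, a *bonus* of 4 for each non-plain full gap whose only flanker is poor. The payer pays it, unless the payer lies in an open 3-cluster with two shoulders and no bare leaf. In that case its other head or other shoulder is a bare leaf, which pays.
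- (d) 1 from a hub on the triad, if the triad has exactly one poor single and that single is not hungry.
- (e) If no hub lies on the triad, 2 from the hub adjacent to a non-poor single t, provided t is a flanker or the triad is a plain petal.
- (f) 4 if the triad has exactly two poor singles and they form a full gap. The hub of the third single t pays if its other spokes are not singles. Otherwise a hook with ⟨4,0⟩ = t, given by Lemma 5.2(c), pays.

**Rule 4 (hooks).**

- (a) Suppose a type 2 hook has exactly one joint on its front face. It pays that joint 7. It pays 10 instead if it is wide, or if ⟨3,−1⟩ is a hungry arm of that joint and ⟨1,2⟩ is black. If both hooks of a bend qualify, only one pays, and it pays the larger amount.
- (b) A wide type 2 hook with two joints on its front face pays 5 to ⟨4,0⟩.
- (c) A type 3 hook with ⟨3,1⟩ a leaf, and a low type 4 hook, pay 5 to ⟨4,1⟩.

**Rule 5 (feet).** In Lemma 5.4, x receives the following.

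- (b) A *keeper payment* from the keeper.
- (c) 4 from the guard, if there is one.
- (d) 3 from w if it is bare. Otherwise 3 from the hook if the stated vertices are white, and else from (0,2) (a *back payment*).
- (e) 3 from the hook if (−2,2) is black. Otherwise 3 from (−3,1) (a *back payment*) if (0,3) is a leaf with a private neighbor and (1,3) is not a hub, and else from (0,2) (a *cross payment*).

**Rule 6.** Let x be the joint of a closed 3-cluster with no bare leaf and with a hungry left shoulder.

- (a) If x has a hungry right arm but no hungry left hip, it receives a keeper payment from the keeper of the arm.
- (b) If x has a hungry closer and a hungry left hip, it receives 4. This comes from the triad of the shoulder if that is not tight. Otherwise it comes from Procedure A if the mate of the shoulder is the flanker, and from Procedure C for that triad if not.

**Rule 7.** A keeper payment is 4 if the keeper lies in a 3-cluster, and 5 otherwise. Suppose a keeper or back payment is due from an open 3-cluster with two shoulders and no bare leaf. Then it is made by another source.

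- For a back payment, the hub adjacent to w pays.
- For a keeper payment, use the coordinates of Lemma 5.2(e). If (5,−1) is black, the hub (5,0) pays. Otherwise we are in Rule 6(a), and (3,−1), (3,−2), (4,−1) are white. There is then a type 5 hook from (4,−2) to (6,−1), which pays.

Each of the next three procedures collects 4.

**Procedure A.** Take 4 from the triad of the closer if it is not tight. Otherwise take 4 from the hub or the hook of Lemma 5.5.

**Procedure B.** We are in Lemma 5.6(a), and n denotes (4,−1).

- If n is white, then (3,−1) is a single and (4,0) is paid by the hook from (6,−1) to (4,−2). If (3,−1), (2,−2), (4,−2) form a triad F, take as much of the 4 as possible from its balance. The hook pays the rest, as an *extra*.
- If n is black, it is a joint with hungry shoulder (4,0). If it has a hungry closer, run Procedure A. Otherwise n pays 4 as an *extra*.
- If n pays this extra and is closed with a hungry foot, put n in standard position with that foot on the right. Then (3,1) is a bare leaf or a closed joint with no adjacent leaf, and it gives 1 to n.

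**Procedure C.** This is run at most once for a triad G as in Lemma 5.6, except that the triad of (7,3) need not be tight. If it is not tight, take 4 from it. Otherwise proceed as follows.

1. If (5,−1) and (7,−1) are white, run Procedure B.
2. If only (5,−1) is black, take 4 from the hook of Lemma 5.6(b) if (5,−1) is a single, and from the hub (5,0) if not.
3. If both are black, take 3 from the hub (7,0) and 1 from the hub (5,0).
4. If only (7,−1) is black, take 4 from η if its gap (4,0), (6,0) has paid 6. Otherwise take 4 from the hub (7,0), except in the next case.
5. Suppose in step 4 that (7,−1) is a single and the hub (7,0) makes a keeper payment. Then take only 1 from this hub, and take 3 from the triad η′ with singles (7,−1), (6,−2), (8,−2). If (7,−2) is a hub, it first gives 1 to η′. Claim 6.1 shows that η′ exists.

**Rule 8 (flowers).** A flower collects 2. Put each of its plain clusters in standard position, and allow reflection.

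- (a) If (1,−2) and (2,−2) are both white for some cluster, the type 5 hook from (3,−1) to (3,−2) pays 2.
- (b) Otherwise, if some cluster has a hungry hip, run Procedure C for the petal on that side. The petal keeps the 4 and pays 2.
- (c) Otherwise each cluster collects δ, as follows.
  - (c1) If (1,−2) is white, then (0,−2) is a leaf. The vertex (1,−2) pays if it is a hub. Otherwise (−1,−2) pays (a *small payment* for that leaf).
  - (c2) If (±1,−2) are both black, the open joint (0,−2) pays, unless it has both a hungry foot and a neighbor that is a joint or fork.
  - (c3) In that exception, let the foot be (2,−3). Its keeper (4,−1) pays, unless it lies in a plain cluster that pays for two gaps.
  - (c4) In the remaining case (4,0), (5,1), (6,0) form a triad with poor flanker (4,0). If (6,1) is a hub, it pays. If (5,1) is hungry, it is placed like (4,0) in Procedure B relative to the neighboring cluster of the flower, and the corresponding joint n or hook pays an *extra* δ. Otherwise the triad is a petal of the hub (7,0). That hub pays if it has at most one plain petal. If it has more, the triad (7,−1), (6,−2), (8,−2) pays, after Procedure C has been run for it if it is a petal.

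**Rule 9.**

- (a) Suppose the joint of a 3-cluster, in standard position, is adjacent to a hub and has a tail and a hungry right hand. If (1,−2) is black, the joint takes 4 from the triad of the hand.
- (b) A hub with exactly one closed joint among its spokes gives that joint its remaining balance.
- (c) A bare leaf gives its remaining balance to its black neighbor.

By Rule 2, all singles have non-negative balance. We now check the other objects.

### Triads, bare leaves, hooks and hubs

**Claim 6.1.** *Every triad ends with non-negative balance.*

*Proof.* First consider the balance after Rule 3. Let k be the number of poor singles.

Suppose (0,1) is hungry, with mate (1,2). If a hub lies on the triad, then k = 1 and the balance is at least 4. Otherwise (2,3) is black. If (−2,3) is white, all three singles are hungry and the balance is 12. If it is black, then (±1,2) form a full gap and the balance is at least 9 − 3k ≥ 0. If moreover the triad is not tight, then either that gap pays 6, or its flanker is not poor and the balance is at least 7+2+2−6. So **a non-tight triad has at least 4 for each hungry single**.

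Suppose no single is hungry. Then k ≠ 3, since three singles cannot be paired off by full gaps.

- For k = 2, a petal receives 2+2 and at least 2 more from 3(b), 3(c) or 3(e). Any other triad receives 2+4 by 3(f).
- For k = 1, the triad receives 2+1 by 3(d), or it has two full gaps.

Rule 6(b), Procedure A, the first step of Procedure C, and Rule 9(a) each take 4 from a non-tight triad. They do so on account of a hungry single in case (b), (a), (e), (c) of Lemma 5.2, respectively, and each such single is used once. For Procedure A, note that Rule 6(b) needs a hungry hip where Procedure B has the white vertex (1,−1). In Rule 9(a), the mate of the hand has the end (2,−2), which is adjacent to the black vertex (1,−2). So the gap at that end is not plain, and the triad is not tight.

Four other triads give up charge.

*The triad F.* It gives only what it has. Its only possible hungry single is (2,−2), which could be used only by Procedure C for the same G. We note for later that F has balance at least 4 if it receives a bonus. It has at least 3 if (4,−2) is non-poor and no hub lies on F.

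*The triad η in step 4.* It receives 2+2+6 and needs 6.

*The triad η′.* In step 5 the gap (4,0), (6,0) has the poor flanker (4,0) and no bonus. So it is plain, and (6,−2) is a single. The keeper payment comes from Rule 6(a), since in Rule 5(b) a second spoke would be a non-single. Thus (11,−1) is a closed joint with hungry shoulder (11,−2), and (8,−1), (9,−2), (10,−2) are white. Hence (8,−2) is a single and η′ is a triad. It receives 2 for its plain gap (7,−1), (6,−2). There are three cases.

- If (7,−2) is a hub, then k = 0 and the balance is 2+1.
- Otherwise, if (5,−3) is white, then (8,−2) is hungry, η′ is tight, and the balance is 7+2−6.
- Otherwise the balance is at least 2+2+2−3, by 3(e).

In each case the balance is at least 3.

*The last triad in Rule 8(c4).* It has two plain gaps with the same non-flanker. If it is a petal, it gets 4 from Procedure C. If not, its balance is at least 3. It pays at most 2δ, plus 2 under Rule 8(b) if it is a petal.

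These four triads are distinct. The petal η has a gap with two white ends and a non-plain full gap. Only the last triad has two plain gaps with the same non-flanker. Finally, F = η′ would match (3,−1) with (8,−2), and hence a plain cluster with the closed cluster at (11,−1). ∎

**Claim 6.2.** *A bare leaf passes at least 6 to its neighbor, and at least 9 if that neighbor is a joint with a shoulder on its side. It passes 13 if it is the end of a hungry single for which an extra is paid.*

*Proof.* Each payment by a bare leaf concerns its outer face. If that face has three pairwise non-adjacent black vertices, the leaf pays at most 3+3+1. If there is also a shoulder, then the arm is not poor, and the leaf pays at most 3+1. Any other outer face causes at most one payment, of at most 4. In the last situation of the claim, the outer face has just two black vertices, opposite each other, and causes no payment. ∎

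If a hungry arm or foot of x is ⟨3,0⟩ for a hook with base x, we count its 7 as paid by that hook. A hook from a bare leaf pays nothing.

**Claim 6.3.** *A hook of type 0, 1, 2, 3, 4, 5 pays at most 7, 11, 10, 5, 5, 7, respectively. A type 1 hook pays at most 3 unless it is low, and at most 4 unless ⟨4,0⟩ is hungry.*

*The hooks of a bend pay at most 11 in total, except that they pay 14 when both serve hungry singles at ⟨3,0⟩. If both leaves have their private neighbors on the bend, the total is at most 10, and at most 7 if neither hook is wide.*

*Proof.* A type 0 hook pays 7 to a hungry single. Alternatively, when ⟨3,1⟩ is white, it pays at most 3+4 by Rule 2(c) and Procedure A.

For type 1, the vertex ⟨4,0⟩ determines the payment:

- if it is hungry, 7 and an extra of at most 4;
- if it is symmetric, 3;
- if it is a non-poor single, 4, by Rule 3(f) when ⟨3,−1⟩ is a single and by Procedure C when it is a leaf;
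- if it is not a single, 3, by Rule 5(d).

A type 3 hook pays by Rule 4(c) or Rule 5(e), according as ⟨3,1⟩ is a leaf or a joint. A type 5 hook pays by Rule 3(a) if ⟨4,1⟩ is a single. Otherwise it pays by Rule 7 or Rule 8(a), according as the private neighbor of ⟨4,1⟩ is the tail of a closed or a plain cluster.

The two hooks of a bend have the same front face. If neither leaf has its private neighbor on the bend, only hungry singles are served. If both have, only types 2 and 5 occur, and the bounds follow from Rule 4.

If exactly one has, both hooks pay only when one has type 1 and the other serves the symmetric single ⟨3,1⟩ of the first. Then no extra is paid, because an extra needs ⟨3,1⟩ to be asymmetric or non-poor. If Procedure A is involved, then ⟨4,0⟩ is a shoulder of a plain cluster and is not hungry. So the total is at most 7+3 or 4+7. ∎

**Claim 6.4.** *Every hub ends with non-negative balance.*

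*Proof.* Apart from Rules 2(a) and 9(b), a hub makes three kinds of payment.

- *Face payments* concern a triad on which it is the only hub. They total at most 2 per triad, or 5 under step 2 of Procedure C. A total above 1 needs a poor single in a full gap.
- *Outer payments* concern the face of a single spoke that avoids the hub. They come from Rules 3(e), 3(f), 8(c4) and steps 3–5 of Procedure C.
- *Leaf payments* come from Rule 7 (at most 4), Procedure A (4) and Rule 8(c1) (δ). Each leaf spoke has at most one, since the payment is determined by the configuration beyond its private neighbor.

If a spoke lies on a triad through the hub and also on its outer triad, then the two triads share a second hub. So a face payment excludes outer payments for both spokes on that face.

*Three single spokes (4 available).* Without outer payments, the hub pays at most 1+1+1 or 2+2. Indeed, a triad with a poor single in a full gap forces the next face at the hub to have a second hub or not to be a triad.

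Each plain cluster with two spokes as heads causes at most one δ under 8(c4), and such a payment excludes all face payments. So with at most one plain petal, the hub pays at most 2+2 or 2+3δ. With two plain petals it pays 4. With three it pays 6 and receives 2.

*Two single spokes (7 available).* With a face payment, the total is at most 2+4 or 5+δ. To see this, note that in step 2 of Procedure C the spoke (5,−1), if it is a leaf, is bare or has the hub on the corner face of its neighbor. This excludes Rule 7. Also, the poor single of η is not a flanker, which excludes Procedure A.

Now suppose there is no face payment. If the third spoke is a joint, the total is at most 2+2+δ. If it is a leaf, only its shoulder can be a flanker. Without Procedure C the total is then at most 2+δ+4.

With Procedure C there is no payment under 8(c4). That payment would come from the flower of G, and a flower with a petal that runs Procedure C does not reach Rule 8(c). The outer payments are at most 6, and at most 3 if a leaf payment of 4 is made. For Rule 7 this holds by steps 3 and 5. For Procedure A the two single spokes lie on a triad, so only step 3 can occur. The total is at most 7.

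*One single spoke t (10 available).* Outer payments total at most 6, and at most 4 without Procedure C. They exclude a leaf payment under Procedure A. So we need only consider outer payments together with two leaf payments. Place the hub at (2,0), the two leaves at (1,0) and (3,0), and t at (2,1).

Suppose (1,−1) is private to (1,0). A payment for (1,0) arising from Rule 6(a) or Rule 8(c1) forces (3,−1) to be white and (2,−2) to be a leaf adjacent to (1,−2). One arising from Rule 5 forces (3,−1) to be a joint with only one shoulder. Hence:

- If (1,−1) and (3,−1) are both white, two leaf payments are impossible.
- If both are black, neither leaf lies in an open 3-cluster, and both payments are δ.
- If only (3,−1) is black, the payment for (3,0) is δ. Then (5,1) is a leaf of a plain cluster, so (4,1) and (5,2) are white, which excludes Procedure C. The total is at most 4+4+δ.

*No single spoke (13 available).* The total is at most 12. ∎

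### 3-Clusters

Payments under Rules 2(c), 3(a)–(c) and extras are called *shoulder payments* or *closer payments* when they are made by a joint on account of its shoulder or closer.

Tail, cross, keeper and back payments, and those under Rule 8(c3), are *corner payments*. The rules give the following descriptions of the payer in standard position.

- For a keeper payment or Rule 8(c3), the tail is private to a leaf and both (±1,−1) are private. There is a shoulder on the side of the hungry hip, and there is no hungry arm.
- For a back payment under 5(d), the tail is private to a joint that has no tail. One side has a shoulder. The other side, say the right, has a non-hungry single foot, and one of (2,0), (3,0), (4,1) is black. If (2,0) and (3,0) are white, then (4,0) is a non-single.
- For a back payment under 5(e), the tail is private to a joint that has a tail. On the side concerned, say the right, the arm is a leaf with private neighbor (4,0).

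So a joint makes at most one corner payment, except for two under 5(e), or a tail payment together with a cross payment. A hungry hand in case (d), or a hungry arm on a side with no closer, is refunded by Lemma 5.3 and Rule 4(a).

**Claim 6.5.** *Let the joint n pay an extra, and let its leaf (3,−1) not be bare (coordinates of Procedure B).*

1. *If the corner face of n is a bend, its hooks pay at most 5 in total. They pay at most 2 if both leaves have their private neighbors on it.*
2. *The joint n makes no keeper payment and no small payment. The keeper of a hungry arm of n does not lie in a 3-cluster.*
3. *If the extra is δ, then n makes no back payment under 5(e).*

*Proof.* The vertices (2,−2), (1,−1), (0,−1) are white, and (0,−2) is black. On a bend, the hook from (3,−1) therefore has type 3 or 5. In the latter case only Rule 8(a) can use it. The other hook pays nothing. This proves 1.

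Otherwise (1,−2) is black and adjacent to (0,−2). So it is not a leaf of a 3-cluster with joint (1,−3). This rules out a small payment, and it puts the keeper of a hungry arm in a larger cluster. A keeper payment by n would go to the joint (0,−2). But that joint is open, which excludes Rule 6(a), and (2,0), (3,0) are white, which excludes Rule 5(b). This proves 2.

A back payment under 5(e) would make (−1,−2) and (−2,−2) white. The flower would then have used Rule 8(a). ∎

**Claim 6.6.** *The joint x of an open 3-cluster ends with non-negative balance.*

*Proof.* It has 4. Suppose first that no leaf is bare.

*Two shoulders.* Keeper, back and small payments are made by other sources. If both heads are black, each side costs at most 2. Rule 8(c3) applies only when one side costs at most 1.

If a head is white, the possible payments are 3 under Lemma 5.1(iii), an extra, and 4 as a guard. They exclude one another. They need the other head to be, respectively, a leaf whose neighbor is on the face through the shoulder, a single, and a non-bare leaf adjacent to (0,2). Under Rule 8(c3), in the coordinates of that rule, (4,0) is a single and (5,1), (6,0) are black. This leaves only an extra δ. So x pays at most 4.

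*No right shoulder.* A shoulder payment on the left is at most 6, and it comes with 10 by Lemma 5.3. These 14 units also cover a hungry single on the right, or the corner and small payments. If a hungry single on the right occurs together with a corner payment, that payment is under 5(e) on the left. The left shoulder is then not poor, and the total is at most 2+3+7.

Now suppose there is no shoulder payment and no hungry foot. Then x pays one of the following.

- A tail or cross payment, plus at most δ. The two do not occur together, since a cross payment here needs a hub adjacent to the tail.
- A keeper payment alone.
- One back payment, plus at most δ. Under 5(e), a side with no shoulder also receives 7 by Lemma 5.3, which covers any further back payment or δ.
- At most 3δ.

Finally suppose x has a hungry foot, say on the right. There is only one hungry foot, since the tail must be dominated by a non-single. There is no corner payment. Follow Lemma 5.4.

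- In (a), x receives at least 7 and pays at most 7+2δ.
- In (b), and in (c) with a guard, it receives at least 4 and pays at most 7+δ. Rule 8(c2) cannot apply, since it needs (±2,2) and (±3,2) to be white.
- In the rest of (c), it receives at least 5 and pays at most 7+2δ. If the left arm is hungry, it instead receives 10 and pays 14.
- In (d) and (e), it receives 3 and pays 7.

*A bare leaf.* Now x has at least 10, and at least 13 if the bare leaf has a shoulder. With two shoulders, x pays at most 6+6, or 6+3+3 with a back payment. A tail payment then needs two bare leaves. With at most one shoulder, x pays at most 7+2δ beyond its refunds, apart from 3 for a symmetric shoulder of the bare leaf. ∎

For a closed joint x with closer (1,1), let R be the sum of its closer payments, the payments of the hook from (1,0) to (1,1), the small payment for (1,0), and 7 for a hungry right foot not counted with a bend. Then R ≤ δ unless (2,0) and (2,1) are white.

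**Claim 6.7.**

1. *If the closer is hungry, then R ≤ 7+δ, or R = 14 with a hungry arm.*
2. *Otherwise R ≤ 10 if x has no tail, and R ≤ 13+δ if it has a tail.*
3. *If the closer is asymmetric and not hungry, and x has no tail, then R ≤ 6 apart from a small payment, or R = 7 with a hungry arm or foot.*

*Proof.* If the closer is not a single, apply Claim 6.3. Otherwise (3,1) is black, so the hook has type 0, 1, 3 or 4, and type 0 can only serve a hungry arm. A hungry closer has (4,0) and (4,1) white, which gives 1.

A gap at the closer has (4,0) black and (4,1) white, so only type 1 can pay. Under Rule 5(d) the triad then carries a hub, and the total is 2+3. A low hook gives at most 7+6+δ or 7+2+4, since a bonus lets F pay all of Procedure B.

A symmetric closer costs 3, and Lemma 5.1(vi) adds 1 only when the front face is of type 1. These are added to at most 7. With no closer payment, Claim 6.3 applies again. ∎

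**Claim 6.8.** *The joint x of a closed 3-cluster ends with non-negative balance.*

*Proof.* It has 17. Suppose first that (1,1) is its only closer and that no leaf is bare. If x has a tail, it has no left shoulder, and it pays at most 13+δ+3. So assume it has no tail.

*No hungry shoulder.* A hungry left foot costs 7 and excludes corner payments. Then either R ≤ 10, or the closer is hungry. In the latter case (0,2) is white, and Lemma 5.3 refunds the 7.

Otherwise the left side costs at most 3. If R ≤ 10, the corner payments are at most 4, or they are 6 with R ≤ 7. If R = 14, there is no left gap, because (1,2) is white. The only possible corner payment is then under 5(e) on the left, and it excludes a symmetric shoulder. In each case the total is at most 17.

*A hungry left shoulder.* Now (0,2) and (1,2) are white. If (2,1) is black, x pays at most 11+4+δ. Otherwise the closer is an asymmetric single.

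If the closer is hungry, x pays 14, perhaps an extra δ, and at most one of the following.

- 7 for a hungry arm. Rule 6 refunds 4, or 5 if there is an extra (Claim 6.5).
- A keeper payment, refunded by Rule 6(b).
- A back payment under 5(e), with no extra (Claim 6.5).
- A small payment.

If the closer is not hungry, a back payment forces R ≤ δ, and a hungry arm or foot excludes corner payments. Without an extra, x pays at most 7+6+4. With an extra there is no keeper or small payment. A hungry arm then has net cost 2, and a hungry foot has net cost 6 when the extra is 4. So x pays at most 11+6.

*A bare leaf.* A bare left leaf covers the left shoulder payments by Claim 6.2, and the remaining payments are at most 17. A bare right leaf gives R ≤ 7, and x pays at most 11+7+3 out of 23.

*Two closers.* Now (0,1) is a hub. If a closer is a closed joint, its side costs at most δ, and x pays at most 17 by Claim 6.7. Otherwise x and the hub together have 30, by Rule 9(b).

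For each side, let S be what x pays on that side plus what the hub pays on account of that closer. For now, omit face payments, the hub's payment under 8(c4), and its payments under steps 3–5 of Procedure C. Non-poor flankers get no bonus. Also, a leaf payment of the hub for (1,1) forces (2,1) or (3,0) to be a black non-single, so that the hook on that side pays nothing. The bounds on S are as follows.

| side | bound on S |
|---|---|
| closer not a single | 11; and 10 if there is no tail or the closer has a private neighbor |
| single closer, hungry hand | 3+7+2+2+1 = 15; or 3+7+2+4 = 16 if (1,2) is a hub |
| single closer, tail, no hungry hand | 3+4+2+2 = 11 |
| single closer, no tail | 3+7+2 = 12; or 14 if the other closer is not a single |

The second row uses the balances of F noted in Claim 6.1. The omitted payments behave as follows.

- A face payment (at most 5) forces (±2,2) to be white. Then S ≤ 11 on both sides, and S ≤ 10 if there is no tail. The total is at most 30.
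- The payment under 8(c4) needs two single closers, and neither of (±1,2) can be a hub.
- Steps 3–5 need one closer to be a leaf of a plain cluster. They raise the other S to at most 19 with a hungry hand, 15 with a tail and no hungry hand, and 14 with no tail.

With no tail, the total is at most 14+10+4 or 12+12+4+δ. (Two back payments exclude all hook payments.)

With a tail, one of (±1,−2) is black. Call a side *good* if its vertex (±1,−2) is black. A hungry hand on a good side lies in a non-tight triad, so Procedure B is not run for it, and Rule 9(a) applies. Its side has net S ≤ 10+δ, or at most 15 with steps 3–5.

Without those steps, the total is therefore at most 16+11+3 or 15+11+3+δ. With them it is at most 15+10+3, unless a hungry hand lies on a side that is not good. In that case the other side is good, so its vertex ⟨3,−1⟩ is not a hungry arm. Its hook then pays at most 7, or it is wide and the tail is not poor. The total is at most 19+10. ∎

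### Larger clusters

Call a joint an **end joint** if it has one adjacent leaf, and an **inner joint** if it has none. End joints have 7 if open and 20 if closed. Inner joints have 10 if open and 23 if closed. A bare leaf covers the shoulder and guard payments on its side. So when such a payment is counted below, the leaf has its private neighbor on the corner face.

**Claim 6.9.** *In a cluster with more than three vertices, transfers between adjacent vertices make all balances non-negative.*

*Proof.* **Open end joints.** Let x be one, in standard position with leaf (1,0), and put y = (−1,0). Let s ≤ 6 be its net shoulder and guard payments.

- If its corner face is not a bend, x pays at most s+5 ≤ 11 when it has a right shoulder, and at most 7 when it has none. For a hungry foot this uses the exception in 8(c2).
- If its corner face is a bend, x makes no corner payment. Besides its hook, it pays s, or at most 2δ if it has no right shoulder. So it pays at most 17.
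- If, on a bend, y is a joint and (−2,1) is white, then s ≤ 1 by Rule 4(b). So x pays at most 12.

**Closed end joints.** If the corner face is not a bend, a closer on the side away from the leaf costs nothing, unless the leaf has no shoulder payment. By Claim 6.7, the joint then pays at most 17.

On a bend, let m be its payments apart from the hook of the bend. Then m ≤ 14, or there is an extra and m ≤ 17. In the latter case the bend pays at most 5. If its foot is hungry, then m ≤ 7. So the joint pays at most 25.

**Inner joints.** An inner joint shares a bend with at most one end joint neighbor.

An open inner joint lends at most 5 to that neighbor and 4 to the other, and it pays at most δ under 8(c2). It makes a guard or tail payment only if no neighbor is an open end joint. It then pays at most 4+5+δ, or 4+3+δ when there is a tail.

A closed inner joint pays at most 7 for closers and 1 under Procedure B, and it lends at most 10+4. If it makes a tail payment, it lends nothing.

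If an inner joint makes a relay payment of 7, neither neighbor borrows. One is the joint with the hungry shoulder, which pays at most 7. The other, if it is an end joint, lies on a bend whose hooks pay nothing. So every inner joint can afford its payments.

**Paths on four vertices.** Let x and y be the two joints.

First suppose the path is not a bend. Only an open joint x with a gap and a keeper or back payment can exceed its balance. A back payment then makes y closed, and the total is at most 9+17 ≤ 27.

For a keeper payment, y is open, and its shoulder is white or is not a single. The gap of x makes (0,2) white, so the tail of y is private to the leaf (−1,2), which is adjacent to (−2,2). Thus y has no hungry foot or hip and makes no corner payment. The total is at most 11+2δ ≤ 14.

Now suppose the path is a bend.

- *Both joints open (14 available).* Either both feet are hungry and nothing else is paid, or the total is at most 11+4/3+4/3.
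- *Both closed (40 available).* The total is at most 14+14+11, 17+17+5 or 7+7+14.
- *x open and y closed (27 available), with no closer of y on the side of x.* Either m ≤ 10, or y has a hungry arm and the bend pays nothing. The total is at most 10+14+4/3.
- *The only closer of y is on the side of x.* This closer costs at most 7, and at most 6 if s > 0.
  - If s = 0, the total is at most 7+7+11+δ, 7+14+δ or 17+5+δ.
  - If s > 0 and y has no hungry shoulder, it is at most 6+6+3+11.
  - If s > 0 and y has a hungry shoulder, both leaves have their private neighbors on the bend. The bend pays at most 10, and at most 7 if s > 4, since both shoulders are then poor. With an extra it pays at most 2. The total is at most 7+6+4+10, 7+6+6+7 or 11+6+6+2.
- *y has two closers.* The closer on the side of x costs at most 3. The other side costs more than 7 only through a type 2 hook. Its closer is then a leaf with no leaf payment, so the hub passes at least 3 to y. The total is at most 7+3+6+11 or 7+3+14+δ.

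**Forks.** A fork with k neighbors that are not leaves has 27+3k.

Apart from hooks, each adjacent leaf accounts for at most 8. This is either a hungry single, or a tail payment together with one other corner or small payment. A second tail payment makes the leaf bare. At most one tail payment involves no leaf, and it needs k ≥ 2.

Each neighboring joint x accounts for at most 11, including the fork's own hook on the corner face of x. Indeed, if x is an open end joint, then its payments, that hook and any relay payment total at most 18. The worst cases are 6+11, 14+2δ, 7+11 and 7+4+5. A closed end joint is cheaper, and an inner joint borrows nothing.

If k ≥ 2, a neighboring fork also accounts for at most 11, since at most one of the two common faces contains a leaf of our fork. So for k = 0, 1, 2, 3 the totals are at most 24, 27, 33, 36.

One case remains: k = 1 with a neighboring fork. Here each leaf accounts for at most 15, including its hook. This is because a hook paying more than 7 leaves only a tail payment for that leaf. The total is at most 30. ∎

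All balances are now non-negative. Every transfer has bounded size and covers a bounded distance, and each triad keeps a non-negative amount. Since |B_k| grows quadratically, summing over B_k gives

62 |D ∩ B_k| ≥ 26 |B_k| − O(k).

So the density of D is at least 26/62 = 13/31. This proves Theorem 1.2, even with liminf in place of limsup. ∎

## 7 Deferred Proofs

*Proof of Lemma 5.1.* Suppose (i) and (ii) fail. Then each partner is a single or a leaf with a private neighbor.

In (iii), the private neighbor of (1,2) is (2,2), so (3,2) is white. If (2,0) is white, then (2,1) is private to (3,1), which gives the hook in (iv). In (v), (3,1) is a leaf, and (2,0) and (3,2) must be shared. So (3,0) and (4,2) are black, which gives the stated hook.

Suppose (iii)–(v) also fail, and that (0,2) is black in some placement. Then (±2,0) and (3,2) are white. By the failure of (v), (1,0) is a leaf adjacent to (1,−1). Then (iv) holds in the placement where (1,0) takes the role of (1,2), a contradiction. So (0,2) and (2,0) are white in every placement. The failure of (iv) and (v) now gives (vi). ∎

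*Proof of Lemma 5.2.* If (2,0) is black, we are in (a) or (b). If the joint in (b) is open, then (2,1), (3,1), (3,2), (2,2) are white. So (3,1) is private to (4,1), and (3,2) is private to (4,2). If (4,0) is white, this gives the hook. Otherwise (3,0) is black, because (2,0) is a joint.

If (2,0) is white, then (3,1) is a leaf with private neighbor (2,1). So (4,1) is black, and (3,2) is shared with (4,2). If (3,0) is black, we have (c). Otherwise (1,0) is a leaf with private neighbor (2,0), and the color of (4,0) decides between (d) and (e).

If (1,0) is a single, then (2,0) is white and (3,0) is black. The argument for (c) does not use that v is poor. ∎

*Proof of Lemma 5.3.* The vertices (1,1) and (2,1) are private to (1,2) and (3,1). If (0,2) is white, there is a hook from (1,2) to (3,1), and it is wide if (−1,2) is black. If (4,1) is white, there is a hook from (3,1) to (1,2). A hungry arm or hand makes (4,1) white. ∎

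*Proof of Lemma 5.4.* The foot lies in a triad with (4,−1) and (3,−2). The vertices (0,−1), (1,−2), (2,−2), (2,1), (3,0) are white, and (1,2), (3,1), (4,0), (4,1) are black. If (a) and (b) fail, then (1,2) is a leaf, and (2,2) is shared with (2,3).

In (c), x has a left foot or a left arm. Also, (0,−2) is a leaf adjacent to (−1,−2), and (1,−3) is black. So a left foot gives a low type 4 hook from (0,−2) to (−2,−1). With a left arm, (−3,1) has the private neighbor (−2,1). If (−4,1) is white, apply Lemma 5.3. If (−3,2) is white, there is a type 3 hook from (−3,1) to (−3,0). Otherwise (−3,1) is a guard.

In (d), both (−2,0) and (−1,1) are shared, so w is bare or a single. Under the stated conditions, (−3,1) is shared with (−4,1), and (−3,2) is private to the leaf (−4,2). This gives the hook.

In (e), (−1,1) is private to w, so (−3,1) is black. Also (0,3) is black, since (1,2) is a leaf. If (−2,2) is black, the hook is immediate. If (0,3) is a leaf with a private neighbor, that neighbor is (−1,3), so (−2,3) is white. A white (−2,2) is then dominated only if (−3,2) is black. ∎

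*Proof of Lemma 5.5.* The hungry shoulder is (3,2), the closed joint is (5,1), and the closer is (4,0). The triad of the closer contains (3,−1) and (5,−1), and these form a plain gap with ends (2,−2) and (6,−2).

If (3,−1) were the flanker, then (1,−2) would be private to the leaf (2,−2). This is impossible because (0,−2) is black. So the payer is (5,−2), with head (2,−2) and shoulder (3,−3).

Thus (1,−2) and (2,−3) are white, and (0,−2) is a leaf. If (1,−3) is black, then (1,−2) is a hub. Otherwise (1,−3) is private to (0,−3), which gives the hook. ∎

*Proof of Lemma 5.6.* The vertices (3,0), (3,1), (4,1), (4,2) are white. The singles (6,2) and (8,2) form a plain gap with ends (5,1) and (9,1).

Suppose (6,2) is the flanker. Then (5,1) and (6,0) are the leaves of its payer, and (4,1) is private to (5,1). So (4,0) is white and (5,0) is black. This is impossible, since (5,0) is adjacent to the leaf (6,0).

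So the payer is (8,1), and its head (5,1) and shoulder (6,0) are singles. The vertex (4,1) must be shared, so (4,0) is black. All neighbors of (4,0) are white, so η is a triad. Since (3,0) must be shared, (3,−1) is black.

The gap (5,1), (6,0) has ends (6,2) and (8,0), and its payer is (8,1). The single (5,1) is poor because (3,1), (4,2), (7,1) are white. Statements (a) and (c) now follow from the definitions.

In (b), the vertices (6,−1), (7,0), (9,0), (9,−1) are white. So (7,−1) is private to the leaf (8,−1). The vertices (6,−1) and (9,−1) must be shared, so (6,−2) and (10,−1) are black. This gives the stated hook. ∎
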